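\documentclass[11pt,oneside]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Two Sample Revenue Guarantees via Elementary Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider a seller who prices one item by Empirical Revenue Maximization (ERM), using two independent samples from a regular distribution. Ahunbay and Vetta~\cite{AV21} showed that her worst-case share of the optimal revenue lies between $.5914$ and $.61035$. Their proof requires the numerical solution of several hundred mixed-integer linear programs. We give a short proof of both bounds that can be checked by hand. The lower bound follows from three consequences of concavity and one polynomial inequality in a single variable. The upper bound comes from an explicit revenue curve with three linear pieces. The constants improve slightly, to $.5916$ and $.6103$.
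\end{abstract}

\section{Introduction}

A seller offers one item to one buyer, whose valuation is drawn from a regular distribution $F$. If she knows $F$, she can do no better than to post the price of highest expected revenue~\cite{Myerson81}. If she only sees samples from $F$, she can post the price that is best for the empirical distribution. This is the \emph{Empirical Revenue Maximizing} (ERM) mechanism. With one sample it earns at least half of the optimal revenue, as shown by Dhangwatnotai et al.~\cite{DRY10}. Huang et al.~\cite{HMR18} proved that no deterministic rule has a better one-sample guarantee.

How much does a second sample help? Let $\alpha$ denote the worst-case ratio between the expected revenue of two-sample ERM and the optimal revenue. Babaioff et al.~\cite{BGMM18} proved analytically that $\alpha\ge .509$. Later progress relied on computers. Daskalakis and Zampetakis~\cite{DZ20} used semidefinite programs to obtain $.558$ for a rounded form of ERM. Ahunbay and Vetta~\cite{AV21} then proved that $.5914\le\alpha\le .61035$. Their lower bound rests on $500$ mixed-integer linear programs, each with over a thousand binary variables, which took about twelve days to solve. We know of no other proof of it. For pricing rules other than ERM, see Allouah et al.~\cite{ABB22}, whose guarantees are also mainly evaluated numerically.

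\subsection{Our Results}

We prove the theorem of Ahunbay and Vetta with no discretization and no solver.

\begin{theorem}\label{thm:main}
For every regular distribution, ERM with two samples earns in expectation at least $.5916$ times the optimal revenue. For some atomless regular distribution, it earns less than $.6103$ times the optimal revenue.
\end{theorem}

For the lower bound we use the decomposition of Babaioff et al.~\cite{BGMM18}: the samples lie both above the optimal price, both below it, or on opposite sides of it. Our contribution is the estimate for each case. In the first two cases we fix one sample and bound the resulting revenue from below by an \emph{exact derivative}, as in a calibration argument in the calculus of variations. After integration, nothing remains of the distribution except the position of the peak of its revenue curve. In the third case, chords of the revenue curve suffice.

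The idea behind the upper bound is that a small bump on a triangular revenue curve misleads ERM. This was observed in~\cite{BGMM18}, and the experiments in~\cite{AV21} indicate that such curves are nearly the worst, and roughly where to look for them. We give one with small rational coefficients and integrate it in closed form.

\subsection{Overview of Paper}

Section~\ref{sec:prelim} expresses the revenue of ERM through a double integral. Section~\ref{sec:est} evaluates this integral for our example and estimates it for a general curve. Section~\ref{sec:res} contains the arithmetic that completes the proof. No result from the papers above is assumed.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Mechanism}

A buyer with valuation $V\sim F$ accepts the price $p$ when $V\ge p$. The price therefore earns $r(p)=p\cdot\Pr[V\ge p]$, and the optimal revenue is $r_F=\sup_p r(p)$. We exclude the trivial case $r_F=0$. Given samples $s\ge t$, ERM posts $s$ if $s>2t$ and posts $t$ if $s<2t$. Ties may be broken in any way. We write $\bar r_F$ for its expected revenue, so that $\alpha$ is the infimum of $\bar r_F/r_F$ over regular $F$.

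\subsection{Revenue Curves}

For $q\in(0,1)$ let $v(q)=F^{-1}(1-q)$ and $R(q)=q\cdot v(q)$. Thus $v$ is non-increasing, and $v(U)\sim F$ when $U$ is uniform on $(0,1)$. (Our $q$ is the $1-q$ of~\cite{AV21}.) The distribution is \emph{regular} if its \emph{revenue curve} $R$ is concave. In that case $R$ is positive on $(0,1)$ and extends to an absolutely continuous concave function on $[0,1]$. We set $v(1)=R(1)$.

The price $v(q)$ sells with probability at least $q$, so $r(v(q))\ge R(q)$, with equality if $v$ is strictly decreasing. Conversely, a price that sells with probability $q>0$ is at most $v(q)$. Hence $r_F=\max R$.

Represent the samples by their quantiles $x<y$, and define
\[
\phi_R(x,y)=\begin{cases}R(x)&\text{if }v(x)>2v(y),\\ R(y)&\text{otherwise.}\end{cases}
\]
The ties $v(x)=2v(y)$ form a null set. Indeed, for fixed $x$ the concave function $y\mapsto 2R(y)-v(x)y$ is positive at $y=x$, so it has at most one zero in $(x,1]$. It follows that
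\begin{equation}\label{eqn:quantile}
\bar r_F\ \ge\ \bar r_R:=2\iint_{0<x<y<1}\phi_R(x,y)\,dx\,dy,
\qquad\text{with equality if $v$ is strictly decreasing.}
\end{equation}

\section{Revenue Estimates}\label{sec:est}

\subsection{Thresholds}

Once one sample is fixed, the choice made by ERM is given by a threshold on the other. For $x,y\in(0,1)$ let
\[
a(y)=\sup\big(\{0\}\cup\{x'\in(0,y): v(x')>2v(y)\}\big),\qquad
b(x)=\max\{y'\in[x,1]: v(x)\le 2v(y')\}.
\]
Since $v$ is continuous and positive on $(0,1)$, we have $a(y)<y$ and $b(x)>x$. Writing $a=a(y)$ and $b=b(x)$, monotonicity of $v$ gives
\begin{align}
I(y)&:=\int_0^y\phi_R(x,y)\,dx=\int_0^{a}R(q)\,dq+(y-a)R(y),\label{eqn:I}\\
J(x)&:=\int_x^1\phi_R(x,y)\,dy=\int_x^{b}R(q)\,dq+(1-b)R(x).\label{eqn:J}
\end{align}

\subsection{Upper Bound: A Three-Piece Curve}

Consider the concave curve
\begin{equation}\label{eqn:example}
R(q)=\min\Big\{4q,\ \frac1{25}+\frac{7q}{5},\ 1-q\Big\}.
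\end{equation}
Its breakpoints are $1/65$ and $2/5$, and its maximum is $R(2/5)=3/5$.

\begin{lemma}\label{lem:example}
The curve \eqref{eqn:example} satisfies $\bar r_R<.6103\cdot\max R$.
\end{lemma}

\begin{proof}
By \eqref{eqn:I}, $I(y)=yR(y)+G(y)$, where $G(y)=\int_0^aR(q)\,dq-aR(y)$. Here
\[
\int_0^aR(q)\,dq=\begin{cases}
\frac{a}{25}+\frac{7a^2}{10}-\frac1{3250}&\text{if }\frac1{65}\le a\le\frac25,\\[3pt]
\frac4{13}-\frac{(1-a)^2}{2}&\text{if }\frac25\le a\le 1.
\end{cases}
\]
The highest price is $4$ and $v(1/15)=2$, so $a=G=0$ for $y\le1/15$. For larger $y$ we solve $v(a)=2v(y)$ and express the result in an auxiliary variable $w$:
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|c|l}
y&w&a(y)&G(y)\\\hline
(\frac1{15},\frac25)&2+35y&y/w&\frac1{1750}\big(9-2w-\frac{12}{w}+\frac4{w^2}\big)-\frac1{3250}\\
(\frac25,\frac47)&10-17y&y/(5w)&\frac1{72250}\big(50w-177-\frac{3300}{w}+\frac{700}{w^2}\big)-\frac1{3250}\\
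(\frac47,1)&2-y&y/w&w-\frac{61}{13}+\frac6w-\frac2{w^2}
\end{array}
\]
Integrate, and use $\ln\frac{48}{13}>1.306$, $\ln\frac{56}{5}>2.4159$ and $\ln\frac{10}{7}<.356675$:
\begin{align*}
\int_0^1yR(y)\,dy&=\frac{596}{4225}<.141066,\\
\int_{1/15}^{2/5}G(y)\,dy&=-\frac{1843}{819000}-\frac{6}{30625}\ln\frac{48}{13}<-.002506,\\
\int_{2/5}^{4/7}G(y)\,dy&=\frac{113529}{70805000}-\frac{3}{56875}-\frac{66}{24565}\ln\frac{56}{5}<-.004940,\\
\int_{4/7}^{1}G(y)\,dy&=-\frac{13317}{6370}+6\ln\frac{10}{7}<.049470.
\end{align*}
The four bounds sum to $.18309$. Hence $\bar r_R<2\cdot .18309=.6103\cdot\frac35$.
\end{proof}

\subsection{Lower Bound: Three Inequalities}

Now let $R$ be the revenue curve of any regular distribution. Scale it so that $\max R=1$, and fix $m\in[0,1]$ with $R(m)=1$. Split the integral \eqref{eqn:quantile} as
\[
\bar r_R=
\underbrace{2\int_0^mI(y)\,dy}_{E_{\rm high}}
\ +\ \underbrace{2\int_m^1J(x)\,dx}_{E_{\rm low}}
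\ +\ \underbrace{2\int_0^m\!\!\int_m^1\phi_R(x,y)\,dy\,dx}_{E_{\rm mix}}.
\]
We begin with two samples above the optimal price. Here ERM errs when it posts the higher one. For this to happen often, the curve must be fairly flat at the quantile of the lower one. The next proof trades one effect against the other.

\begin{lemma}\label{lem:high}
$E_{\rm high}\ge .608\,m^2$.
\end{lemma}

\begin{proof}
Let $y\in(0,m)$ be a point where $R$ is differentiable, and put $a=a(y)$ and $t=a/y\in[0,1)$. On $[0,a]$ we have $R(q)\ge 2v(y)q$. So \eqref{eqn:I} gives
\[
I(y)\ge a^2v(y)+(y-a)R(y)=yR(y)\cdot(1-t+t^2).
\]
Concavity gives $R'(y)\le (R(y)-R(a))/(y-a)$, and $R(a)\ge 2tR(y)$. Therefore
\[
\big(y^2R(y)\big)'\le yR(y)\cdot\Big(2+\frac{1-2t}{1-t}\Big)=yR(y)\cdot\frac{3-4t}{1-t}.
\]
Moreover,
\[
(1-t)(1-t+t^2)-.304\,(3-4t)=(t-.24)^2(1.52-t)+.0032\,t+.000448>0.
\]
Hence $I(y)\ge .304\,(y^2R(y))'$. Integrating over $(0,m)$ proves the lemma.
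\end{proof}

For two samples below the optimal price we argue in the same way, but fix the higher sample.

\begin{lemma}\label{lem:low}
$E_{\rm low}\ge (1-m)^2(31-3m)/48$.
\end{lemma}

\begin{proof}
Let $x\in(m,1)$ be a point where $R$ is differentiable. Put $b=b(x)$ and
\[
\lambda=\frac{b-x}{1-x}\in(0,1],\qquad \eta=1-\frac{R(b)}{R(x)}.
\]
We have $\eta\ge0$ because $R$ is non-increasing on $[m,1]$, and $\eta\le\lambda$ because $R$ is concave with $R(1)\ge0$. The inequality $2v(b)\ge v(x)$ gives $2x(1-\eta)\ge b\ge x+\eta(1-x)$, that is, $\eta\le x/(1+x)$. In particular, $\eta\le 1/2$ and $\eta^2\le x/4$.

Let $h=h(x)=(31-3x)/96$, and note that $h>1/4$. Then
\[
\frac{\lambda\eta}{2}=\frac{\eta^2}{2}+\frac{\eta}{2}(\lambda-\eta)\le\frac x8+h\cdot\frac{\lambda-\eta}{\lambda}.
\]
On $[x,b]$ the curve lies above its chord. So \eqref{eqn:J} gives
\[
\frac{J(x)}{(1-x)R(x)}\ \ge\ 1-\frac{\lambda\eta}{2}\ \ge\ 1-\frac x8-h+\frac{h\eta}{\lambda}
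\ =\ 2h+\frac{1-x}{32}+\frac{h\eta}{\lambda}.
\]
Also, $R'(x)$ is at least the slope of that chord, which says that $\eta/\lambda\ge-(1-x)R'(x)/R(x)$. Since $h'=-1/32$, we conclude that
\[
J(x)\ge-\big((1-x)^2\,h(x)\,R(x)\big)'.
\]
Integrating over $(m,1)$ gives $E_{\rm low}\ge2(1-m)^2h(m)$.
\end{proof}

When the samples lie on opposite sides of the optimal price, we compare $R$ with the triangular curve through $(0,0)$, $(m,1)$ and $(1,0)$. We write $s_+=\max\{s,0\}$.

\begin{lemma}\label{lem:mix}
Let $u=1/(1+m)$. Then
\[
E_{\rm mix}\ge m(1-m)\Big(u+\frac{\sqrt3}{2}(1-u^2)\Big)-\frac{m^5}{96}.
\]
\end{lemma}

\begin{proof}
The claim is trivial for $m\in\{0,1\}$, so assume $0<m<1$. Fix $x=m\xi$ with $\xi\in(0,1)$, and now put $b=\max\{m,b(x)\}$. Then $E_{\rm mix}=2m\int_0^1K(\xi)\,d\xi$, where
\[
K(\xi)=\int_m^1\phi_R(x,y)\,dy=\int_m^bR(q)\,dq+(1-b)R(x).
\]
For the triangular curve, $b$ and $K$ would equal
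\[
c:=2mu\qquad\text{and}\qquad K_0(\xi):=(1-m)\Big(\frac{1-u^2}{2}+u\xi\Big).
\]
Note that $c-m=(1-m)(1-u)>0$ and $1-c=(1-m)u>0$. We bound $K_0-K$ in two cases.

\medskip\noindent\emph{Case 1: $b\le c$.} Let $z=(1-b)/(1-m)\in[u,1]$. By concavity, $R(q)\ge(1-q)/(1-m)$ on $[m,1]$. Since $b(x)\le b<1$, continuity gives $v(x)\ge2v(b)\ge 2z/b$. Hence
\[
K(\xi)\ge(1-m)\Big(\frac{1-z^2}{2}+\frac{2mz^2}{b}\,\xi\Big).
\]
Now $1/b\ge1/c+(c-b)/c^2$, where $c-b=(1-m)(z-u)$. Together with $z^2\ge u(z+u)/2$, this gives
\[
\frac{2mz^2}{b}\ \ge\ \frac{z^2}{u}+\frac{(1-m)(z^2-u^2)}{4mu}
\ =\ u+(z^2-u^2)\Big(1+\frac1{4m}+\frac{3m}{4}\Big).
\]
By the AM--GM inequality, the last factor is at least $\kappa:=1+\sqrt3/2$. Therefore
\begin{equation}\label{eqn:case1}
K_0(\xi)-K(\xi)\le(1-m)(z^2-u^2)\big(\tfrac12-\kappa\xi\big)\le(1-m)(1-u^2)\big(\tfrac12-\kappa\xi\big)_+.
\end{equation}

\medskip\noindent\emph{Case 2: $b>c$.} Here $b=b(x)$, so $2v(b)\ge v(x)\ge v(m)=1/m$. Thus $R(b)\ge b/(2m)$ and $R(x)\ge\xi$. Bounding $R$ by its chord on $[m,b]$ and expanding around $b=c$, we get
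\[
K(\xi)\ge\frac{b-m}{2}\Big(1+\frac b{2m}\Big)+(1-b)\xi
=K_0(\xi)-(b-c)\big(\xi-u-\tfrac14\big)+\frac{(b-c)^2}{4m}.
\]
Minimize over $b\ge c$. Since $(1+m)(3-m)\le4$, we have $u\ge(3-m)/4$, and so
\begin{equation}\label{eqn:case2}
K_0(\xi)-K(\xi)\le m\big(\xi-u-\tfrac14\big)_+^2\le m\big(\xi-1+\tfrac m4\big)_+^2.
\end{equation}

\medskip
For every $\xi$, then, $K_0-K$ is at most the sum of the final bounds in \eqref{eqn:case1} and \eqref{eqn:case2}. Their integrals over $(0,1)$ are $(1-m)(1-u^2)/(8\kappa)$ and $m^4/192$. Consequently,
\[
E_{\rm mix}\ge m(1-m)\Big(u+(1-u^2)\Big(1-\frac1{4\kappa}\Big)\Big)-\frac{m^5}{96}.
\]
This is the claim, because $1-1/(4\kappa)=\sqrt3/2$.
\end{proof}

\section{Results: Lower and Upper Bounds}\label{sec:res}

It remains to remove the atom from our example and to add up the three inequalities.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Upper bound.} Let $R$ be the curve \eqref{eqn:example}. As in~\cite{AV21}, perturb it to the concave curve $R_\epsilon(q)=R(q)+\epsilon q(1-q)$. The function $v_\epsilon(q)=v(q)+\epsilon(1-q)$ is continuous and strictly decreasing. So the law $F_\epsilon$ of $v_\epsilon(U)$ is atomless and regular, and $\bar r_{F_\epsilon}=\bar r_{R_\epsilon}$ by \eqref{eqn:quantile}. As $\epsilon\downarrow0$, we have $\max R_\epsilon\to\max R$, and $\phi_{R_\epsilon}\to\phi_R$ outside the null set of ties. By bounded convergence and Lemma~\ref{lem:example}, $\bar r_{F_\epsilon}/r_{F_\epsilon}<.6103$ for small $\epsilon$.

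\medskip\noindent\emph{Lower bound.} Let $F$ be regular, scaled so that $r_F=1$. Completing the square,
\[
u+\frac{\sqrt3}{2}(1-u^2)=\frac2{\sqrt3}-\frac{\sqrt3}{6}\,u^2\,(m+1-\sqrt3)^2.
\]
Also $m(1-m)u^2\le1/8$, since $(1+m)^2-8m(1-m)=(1-3m)^2$. So \eqref{eqn:quantile} and Lemmas~\ref{lem:high}, \ref{lem:low} and~\ref{lem:mix} give
\begin{align*}
96\,\bar r_F&\ge58.368\,m^2+(1-m)^2(62-6m)+64\sqrt3\,m(1-m)-2\sqrt3\,(m+1-\sqrt3)^2-m^5\\
&=(74-8\sqrt3)-(118-60\sqrt3)\,m+(132.368-66\sqrt3)\,m^2-6m^3-m^5\\
&\ge60.14-14.08\,m+18.05\,m^2-6m^3-m^5\\
&=56.81624+.452\,d+d^2\big[5.09-d\,(9.6+3d+d^2)\big],
\end{align*}
where $d=m-.6\in[-.6,.4]$. If $d\ge0$, the bracket is at least $5.09-4.384>0$, so the last two terms are non-negative. If $d<0$, the bracket exceeds $5$, and $.452\,d+5d^2\ge-.452^2/20>-.011$. In both cases $\bar r_F>56.8/96>.5916$.
\end{proof}

\section{Conclusion}

The bounds of Ahunbay and Vetta follow from chord and tangent inequalities for the revenue curve, together with one explicit example. We have not determined $\alpha$. Our three estimates are made independently of one another, although the same curve appears in all of them. Linking $E_{\rm high}$ with $E_{\rm mix}$, which both depend on the curve to the left of its peak, is a natural way to try to narrow the gap. It would also be interesting to know whether exact derivatives give useful guarantees for three or more samples.

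\begin{thebibliography}{9}

\bibitem{AV21}
M.~\c{S}. Ahunbay and A.~Vetta.
Improved two sample revenue guarantees via mixed-integer linear programming.
In \emph{Symposium on Algorithmic Game Theory (SAGT)}, 2021, pp.~3--17. arXiv:2103.00235.

\bibitem{ABB22}
A.~Allouah, A.~Bahamou and O.~Besbes.
Pricing with samples.
\emph{Operations Research} 70 (2022), 1088--1104.

\bibitem{BGMM18}
M.~Babaioff, Y.~A. Gonczarowski, Y.~Mansour and S.~Moran.
Are two (samples) really better than one? On the non-asymptotic performance of empirical revenue maximization.
In \emph{ACM Conference on Economics and Computation (EC)}, 2018. arXiv:1802.08037.

\bibitem{DZ20}
C.~Daskalakis and M.~Zampetakis.
More revenue from two samples via factor revealing SDPs.
In \emph{ACM Conference on Economics and Computation (EC)}, 2020.

\bibitem{DRY10}
P.~Dhangwatnotai, T.~Roughgarden and Q.~Yan.
Revenue maximization with a single sample.
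In \emph{ACM Conference on Electronic Commerce (EC)}, 2010.

\bibitem{HMR18}
Z.~Huang, Y.~Mansour and T.~Roughgarden.
Making the most of your samples.
\emph{SIAM Journal on Computing} 47 (2018), 651--674.

\bibitem{Myerson81}
R.~B. Myerson.
Optimal auction design.
\emph{Mathematics of Operations Research} 6 (1981), 58--73.

\end{thebibliography}

\end{document}
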